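# Moving the cone point: global uniqueness and stress–flex orthogonality for coned polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pachyli, Prosanov and Winter proved that the skeleton of a convex polytope, coned over an interior point, is prestress stable. We strengthen this local statement to a global one. For every polytope and almost every interior point, the graph and bar lengths determine the framework among coned polytopes of all dimensions and combinatorial types. Winter conjectured this for every interior point. We disprove his conjecture in each dimension $d\ge5$, so "almost every" is necessary. We also settle the strong stress–flex conjecture. It holds for almost every cone point of any framework, and for polyhedral spheres and projective planes in $\mathbb R^3$ coned off their face planes. It fails for every other type of closed surface, and for convex polytopes in each dimension $d\ge4$.

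## 1. Introduction

Let $G=(V,E)$ be a finite simple graph, $p:V\to\mathbb R^d$ and $x\in\mathbb R^d$. The *coned framework* $(p,x)$ has a bar $p_ip_j$ for each $ij\in E$ and a bar $xp_i$ for each $i\in V$. Two coned frameworks of $G$, possibly in different dimensions, are *equivalent* if corresponding bars have equal lengths. They are *congruent* if all corresponding distances are equal.

We call $(p,x)$ a *coned polytope framework* (CPF) if the $p_i$ are the vertices of a convex $d$-polytope, $d\geq2$, with edge graph $G$ and with $x$ in its interior. We call a coned framework *polytopal* if it is the image of a CPF under an affine map, which need not be injective.

### Previous results

**Local rigidity.** Winter [W1] proved that CPFs are rigid. Pachyli, Prosanov and Winter [PPW, Theorem 1.1] proved that they are prestress stable in the sense of [CW]. Winter [W2] shortened the argument and deduced the infinitesimal Stoker conjecture.

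**Global uniqueness.** Winter [W1, Conjecture 1.1] conjectured that equivalent CPFs are congruent. He proved this for nearby frameworks, in the centrally symmetric case, and when the graph isomorphism extends to the face lattices. The last case covers $d\le3$.

**Stress–flex orthogonality.** This is the identity
$$\sum_{i\in V}\omega_{\star i}\,v_i=0, \tag{SF}$$
where $\omega$ is an equilibrium stress with coefficients $\omega_{\star i}$ on the cone bars, and $v$ is a first-order motion fixing the cone point. It is known for the Wachspress stress of a CPF [PPW, Theorem 1.2]. An argument of Dewar [PPW, §6.2] gives it when all vertices are generic, and for limits of such stresses and motions.

The *strong stress–flex conjecture* ([CGTW], [PPW, Conjecture 6.1]) asserts (SF) for every stress of every coned polytope or closed piecewise linear surface.

### New results

**Theorem 1.**

(a) Every polytopal framework is prestress stable in its affine hull.

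(b) For every graph $G$ and every $p:V\to\mathbb R^d$ there is a nonzero polynomial $f$ on $\mathbb R^d$ with the following property. If $f(x)\ne0$, then every polytopal framework equivalent to $(p,x)$, in any dimension, is congruent to $(p,x)$.

In particular, **every convex polytope is determined up to isometry, among all convex polytopes with a marked interior point, by its edge graph, its edge lengths, and the distances from its vertices to almost any interior point.**

Part (a) contains [PPW, Theorem 1.1] and modestly extends it. Its proof needs no Schläfli formula. Part (b) is the main improvement. It assumes no genericity of $p$, and no relation between face lattices or dimensions. The next theorem shows that its exceptional set cannot be removed.

**Theorem 2.** For every $d\ge5$ there are two equivalent CPFs in $\mathbb R^d$ whose polytopes are not even combinatorially equivalent. Hence Conjecture 1.1 of [W1] and its tensegrity version, Conjecture 1.2, are false.

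A *polyhedral surface* will mean a finite regular cell decomposition of a closed connected surface, with simple graph $G$, together with a map $p:V\to\mathbb R^3$. We require that adjacent vertices have distinct images and that the vertices of each face affinely span a plane. Non-convex faces and self-intersections are allowed.

**Theorem 3.** Identity (SF) holds for all stresses and all first-order motions fixing the cone point in the following cases:

(a) $G$ and $p:V\to\mathbb R^d$ are arbitrary, and $x$ lies outside a proper algebraic subset of $\mathbb R^d$ depending on them;

(b) $p$ is a polyhedral sphere or projective plane, and $x$ lies on no face plane.

It fails for some stress and motion of:

(c) a polyhedral surface of each other topological type, coned over a point on no face plane;

(d) a CPF in each dimension $d\ge4$.

Thus the strong stress–flex conjecture holds for convex 3-polytopes coned from inside, and fails for convex polytopes in every higher dimension.

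All the positive results come from fixing $p$ and differentiating with respect to the cone point. The proof of Theorem 1(b) is inspired by Connelly's argument for generic global rigidity [C], but here only one vertex moves.

## 2. Preliminaries

Let $n=|V|$. Write $i\simeq j$ if $i=j$ or $ij\in E$. Let $\mathcal S$ be the space of symmetric $n\times n$ matrices $M$ with $M_{ij}=0$ unless $i\simeq j$. We regard $p$ as an $n\times d$ matrix with rows $p_i^\top$, and put $p^x=p-\mathbf 1x^\top$.

The frameworks $(p,x)$ and $(q,y)$ are equivalent exactly when
$$\langle p_i-x,p_j-x\rangle=\langle q_i-y,q_j-y\rangle\qquad(i\simeq j). \tag{1}$$
They are congruent exactly when this holds for all $i,j$.

By subtracting a translation, we always assume that first-order motions fix the cone point. They are then the maps $v:V\to\mathbb R^d$ with
$$\langle p_i-x,v_j\rangle+\langle v_i,p_j-x\rangle=0\qquad(i\simeq j). \tag{2}$$
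Such a motion is *trivial* if $v_i=S(p_i-x)$ for a skew-symmetric matrix $S$.

Weights $\omega$ on the bars correspond bijectively to matrices $M\in\mathcal S$ by
$$\omega_{ij}=M_{ij}\quad(ij\in E),\qquad \omega_{\star i}=-(M\mathbf 1)_i .$$
The net force at vertex $i$ is
$$\sum_{j:\,ij\in E}\omega_{ij}(p_j-p_i)+\omega_{\star i}(x-p_i)=\sum_jM_{ij}(p_j-x).$$
Equilibrium at the cone point follows from equilibrium at the other vertices. So a *stress* of $(p,x)$ is a matrix $M\in\mathcal S$ with $Mp^x=0$, and (SF) says that $\mathbf 1^\top Mv=0$.

The *energy* of a motion $v$ is
$$\sum_{ij\in E}\omega_{ij}|v_i-v_j|^2+\sum_i\omega_{\star i}|v_i|^2=-\operatorname{tr}(v^\top Mv). \tag{3}$$
The framework is *prestress stable* if a single stress gives positive energy to every nontrivial first-order motion.

We use the following known result.

**Izmestiev's theorem** ([I]; see [W1, §3] and [PPW, §3]). Let $(r,z)$ be a CPF of a polytope $R\subset\mathbb R^e$. There is a matrix $M\in\mathcal S$ such that:

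* $\ker M$ is the column span of $r^z$;
* $M$ has exactly one positive eigenvalue, counted with multiplicity;
* all entries of $M\mathbf 1$ are positive;
* for $ij\in E$, with $F_{ij}^\diamond$ the face of $(R-z)^\circ$ dual to the edge $ij$,
$$M_{ij}=\frac{\operatorname{vol}_{e-2}(F_{ij}^\diamond)}{|(r_i-z)\wedge(r_j-z)|}>0 .$$

This matrix depends smoothly on $z\in\operatorname{int}R$. Indeed, the polar has a fixed face lattice and smoothly varying vertices, so the off-diagonal entries are smooth. The equation $Mr^z=0$ then determines the diagonal smoothly, because $r_i\ne z$.

Rescale so that $\mathbf 1^\top M\mathbf 1=1$, and call the result $M_R(z)$. The following lemma collects standard consequences, used in [W1], [CGTW] and [W2].

**Lemma 4.** Let $(r,0)$ be a CPF of $R\subset\mathbb R^e$. Put $M=M_R(0)$, $\alpha=M\mathbf 1$ and $N=\alpha\alpha^\top-M$.

(i) $N$ is positive semidefinite and $N\mathbf 1=0$.

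(ii) If an $n\times k$ matrix $v$ satisfies $\alpha^\top v=0$ and $\operatorname{tr}(v^\top Nv)=0$, then $v_i=Br_i$ for some linear map $B$.

(iii) If $C$ is symmetric and $r_i^\top Cr_j=0$ for all $i\simeq j$, then $C=0$.

*Proof.* (i) We have $\alpha^\top\mathbf 1=1$, so $N\mathbf 1=0$. If $g^\top Mg>(\alpha^\top g)^2$ for some $g$, then the Gram matrix of $\mathbf 1,g$ with respect to $M$ is positive definite. This is impossible because $M$ has only one positive eigenvalue.

(ii) By (i), $Nv=0$. Hence $Mv=0$, so the columns of $v$ lie in the column span of $r$.

(iii) The edge directions at a vertex span $\mathbb R^e$. So for each $i$ the vectors $r_j$ with $j\simeq i$ span $\mathbb R^e$. Therefore $Cr_i=0$ for all $i$, and $C=0$. ∎

Our basic observation is the following.

**Lemma 5 (moving the cone point).** Let $p$ be any configuration in $\mathbb R^d$. Suppose that $M(z)$ is a stress of $(p,z)$ for all $z$ near $x$, and that it is differentiable in $z$. Then $\mathbf 1^\top M(x)v=0$ for every first-order motion $v$ of $(p,x)$.

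*Proof.* Differentiate $M(z)(p-\mathbf 1z^\top)=0$ at $z=x$ in a direction $w$. This gives
$$\dot M\,p^x=M(x)\mathbf 1w^\top,\qquad \dot M\in\mathcal S .$$
By (2) and the symmetry of $\dot M$,
$$0=\sum_{i,j}\dot M_{ij}\langle v_i,p_j-x\rangle=\operatorname{tr}(v^\top\dot Mp^x)=\langle v^\top M(x)\mathbf 1,\,w\rangle .$$
Since $w$ is arbitrary, the lemma follows. ∎

## 3. Proof of Theorem 1

### Part (a)

After translating, the framework is $(p,0)$ with $p_i=\pi r_i$. Here $(r,0)$ is a CPF of some $R\subset\mathbb R^e$, and $\pi:\mathbb R^e\to\mathbb R^d$ is linear and surjective. Choose a linear map $\rho$ with $\pi\rho=I$, and let $M,\alpha,N$ be as in Lemma 4.

For small $z\in\mathbb R^d$, the matrix $M_R(\rho z)$ is a stress of $(r,\rho z)$, hence of $(p,z)$. By Lemma 5, every first-order motion $v$ of $(p,0)$ satisfies $\alpha^\top v=0$. Its energy (3) is therefore $\operatorname{tr}(v^\top Nv)\ge0$.

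Suppose the energy is zero. Then $v_i=Br_i$ by Lemma 4(ii). Equation (2) and Lemma 4(iii) give
$$\pi^\top B+B^\top\pi=0 .$$
Multiplying on the left by $\rho^\top$ gives $B=S\pi$ with $S=-\rho^\top B^\top$. Then $\pi^\top(S+S^\top)\pi=0$, so $S$ is skew-symmetric. Thus $v_i=Sp_i$ is trivial. ∎

### Part (b)

We use three standard facts about semialgebraic sets [D, Chapters 2, 6 and 7].

* A set defined by a first-order formula in polynomial inequalities is semialgebraic.
* A semialgebraic subset of $\mathbb R^d$ with empty interior lies in the zero set of a nonzero polynomial.
* If the projection to $\mathbb R^d$ of a semialgebraic set $Z\subset\mathbb R^d\times\mathbb R^m$ has nonempty interior, then $Z$ contains the graph of a $C^1$ map on a nonempty open subset of $\mathbb R^d$.

Every polytopal framework of $G$ is congruent to one in $\mathbb R^n$ with cone point $0$. Let $Z$ be the set of pairs $(x,q)\in\mathbb R^d\times\mathbb R^{n\times n}$ such that $(q,0)$ is polytopal and is equivalent, but not congruent, to $(p,x)$.

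A polytope with $n$ vertices has dimension less than $n$. Being a vertex, an edge or an interior point is a first-order condition on the coordinates. Hence $Z$ is semialgebraic, and it suffices to show that its projection to $\mathbb R^d$ has empty interior.

Suppose not. Then there is a $C^1$ map $x\mapsto q(x)$ on a nonempty open set $U$ with $(x,q(x))\in Z$. Fix $x_0\in U$. Write $q_i(x_0)=\pi r_i$, where $(r,0)$ is a CPF of a polytope $R$ and $\pi$ is linear. Let $M,\alpha,N$ be as in Lemma 4 for this $R$. They stay fixed as $x$ varies.

Since $M\in\mathcal S$, equation (1) gives, for all $x\in U$,
$$\operatorname{tr}\big(q(x)^\top Mq(x)\big)=\operatorname{tr}\big((p^x)^\top Mp^x\big)=|p^\top\alpha-x|^2-\operatorname{tr}(p^\top Np). \tag{4}$$
The second equality uses $M=\alpha\alpha^\top-N$, $\alpha^\top\mathbf 1=1$ and $N\mathbf 1=0$.

Because $Mq(x_0)=0$, the left side of (4) equals $\operatorname{tr}(\delta^\top M\delta)$ with $\delta=q(x)-q(x_0)$. It is therefore $O(|x-x_0|^2)$. So both the gradient and the value of the right side vanish at $x_0$. This means
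$$p^\top\alpha=x_0,\qquad \operatorname{tr}(p^\top Np)=0 .$$

Now Lemma 4(ii), applied to $p^{x_0}$, gives $p_i-x_0=Br_i$ for a linear map $B$. By (1),
$$r_i^\top(B^\top B-\pi^\top\pi)r_j=0\qquad(i\simeq j).$$
Lemma 4(iii) gives $B^\top B=\pi^\top\pi$. So $(p,x_0)$ and $(q(x_0),0)$ are congruent, contradicting $(x_0,q(x_0))\in Z$. ∎

## 4. Proof of Theorem 2

We first construct a counterexample with nine vertices in dimension five.

Let $\tau$ act on $\mathbb R^3\times\mathbb R^3$ by applying the shift $(t_0,t_1,t_2)\mapsto(t_2,t_0,t_1)$ to both factors. Define
$$\begin{aligned}
a_0&=(-6,-12,6;\ 72,0,0), & b_0&=(3,-1,-1;\ 31,41,0),\\
a_0'&=(6,-6,12;\ 72,0,0), & c_0&=(-3,1,1;\ 31,0,41),
\end{aligned}$$
and $o=(0,0,0;\,24,24,24)$. For $m\in\mathbb Z/3$ put $a_m=\tau^ma_0$, and define $a'_m,b_m,c_m$ likewise. All these points lie in the 5-dimensional affine space $H$ on which the last three coordinates sum to $72$. Let
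$$P=\operatorname{conv}\{a_m,b_m,c_m:m\in\mathbb Z/3\},\qquad Q=\operatorname{conv}\{a'_m,b_m,c_m:m\in\mathbb Z/3\}.$$
In combinatorial statements, the point $a_m'$ of $Q$ carries the label $a_m$.

### Step 1: the point $o$ is interior

The vectors $b_m+c_m$ are the shifts of $(0,0,0;62,41,41)$, so they span $0\times\mathbb R^3$. The first blocks of the $b_m$ span $\mathbb R^3$. Hence the six vectors $b_m,c_m$ form a basis of $\mathbb R^6$.

They are therefore the vertices of a 5-simplex in $H$. This simplex has centroid $o$ and lies in both $P$ and $Q$. So $P$ and $Q$ are 5-polytopes with $o$ in their interiors.

### Step 2: the graphs agree

We have
$$\begin{aligned}
8a_0+33b_0&=2a_1+39c_1=(51,-129,15;\ 1599,1353,0),\\
2a'_0+39b_0&=8a'_1+33c_1=(129,-51,-15;\ 1353,1599,0).
\end{aligned}$$
By Step 1, each nine-point configuration has a 3-dimensional space of affine dependences. The three shifts of the relevant relation are independent. Thus every affine dependence has the form
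$$\sum_m t_m\big(\kappa a_m+\beta b_m-\kappa'a_{m+1}-\gamma c_{m+1}\big), \tag{5}$$
where $(\kappa,\beta,\kappa',\gamma)$ is $(8,33,2,39)$ for $P$ and $(2,39,8,33)$ for $Q$.

We use Gale's criterion, a form of Farkas' lemma [Z, Chapter 6]. A subset $S$ of a point configuration is the set of all its points on some face if and only if every affine dependence that is nonpositive outside $S$ vanishes outside $S$.

Count the positive coefficients in a nonzero dependence (5). Each nonzero $t_m$ gives exactly one positive coefficient among $b_m,c_{m+1}$.

* If exactly one $t_m$ is nonzero, the positive support is $\{a_m,b_m\}$ or $\{a_{m+1},c_{m+1}\}$.
* If exactly two are nonzero, we may assume they are $t_0,t_1$. The coefficients of $a_0,a_1,a_2$ are then $\kappa t_0$, $\kappa t_1-\kappa't_0$ and $-\kappa't_1$. If the first and third are negative, the second is positive. So there are at least three positive coefficients in total.
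* If all three are nonzero, there are again at least three positive coefficients.

By Gale's criterion, all nine points are vertices of each polytope. Moreover, both polytopes have the graph
$$G=K_9\setminus\{a_mb_m,\ a_mc_m : m\in\mathbb Z/3\}.$$

### Step 3: the frameworks are equivalent but not congruent

We have $|a_m|=|a'_m|$ and
$$\langle a_m,a_{m+1}\rangle=\langle a'_m,a'_{m+1}\rangle=-36 .$$
The vector
$$a_0'-a_0=(12,6,6;\ 0,0,0)$$
is orthogonal to $o,b_1,b_2,c_1,c_2$. Its inner products with $b_0$ and $c_0$ are $24$ and $-24$.

By cyclic symmetry, the Gram matrices of the two configurations, including $o$, differ exactly at the six non-edges of $G$. So the CPFs of $(P,o)$ and $(Q,o)$ are equivalent and not congruent.

### Step 4: different combinatorial types

We add two vertices to exclude any isomorphism obtained by relabelling. First we record three facts about faces.

1. *The set $F=\{a_0,b_1,c_1,b_2,c_2\}$ is a simplex facet of both polytopes.* If (5) is nonpositive at $b_0,c_0,a_1,a_2$, then
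$$t_0\le0,\quad t_2\ge0,\quad \kappa t_1\le\kappa't_0,\quad \kappa t_2\le\kappa't_1 .$$
This forces $t=0$. So $F$ is a face, and its five points are affinely independent.

2. *Each set $D_m=\{a_m,a_{m+1},b_m,c_{m+1}\}$ is a 2-face of both.* The last coordinate is nonnegative and vanishes exactly on $D_0$. These four vertices are coplanar by (5). Now apply $\tau$.

3. *The set $\{c_0,c_1,c_2\}$ is a face of $Q$ but not of $P$.* In $Q$ it minimizes the sum of the first three coordinates. In $P$ the dependence with $t=(-1,-1,-1)$ is negative at all six other points.

By Step 3, an isometry $\iota$ of $H$ fixes $o$ and maps the facet $F$ of $P$ to the facet $F$ of $Q$, respecting labels. Add a point $s$ to $P$, just beyond the centroid of $F$, and add $\iota(s)$ to $Q$. Then add a point $s'$ just beyond the centroid of the new facet $\{s,a_0,c_1,b_2,c_2\}$, and add $\iota(s')$ to the other polytope. Call the results $P^+$ and $Q^+$.

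Each such stacking keeps all proper faces except the stacked facet, and joins the new vertex to exactly the vertices of that facet. So $P^+$ and $Q^+$ have the same graph. All new bars are matched by $\iota$, so their CPFs at $o$ are equivalent.

Suppose $\varphi:P^+\to Q^+$ is a combinatorial isomorphism. It is an automorphism of the common graph, and it must fix the following vertices in turn:

* $s'$, the only vertex of degree five;
* $s$, the only neighbour of $s'$ of degree six;
* $b_1$, the only old vertex adjacent to $s$ but not to $s'$;
* $a_1$ and $c_1$, because the complement of $G$ consists of the three paths $b_ma_mc_m$;
* $a_0$ and $a_2$, because only the first of these is adjacent to $s$.

Three vertices lie on at most one 2-face. By fact 2, $\varphi$ therefore preserves $D_0$ and $D_1$, so it fixes $b_0$ and $c_2$. It then fixes $c_0$ and $b_2$ as well. Thus $\varphi$ is the identity, which contradicts fact 3.

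### Step 5: higher dimensions

Take the products of $P^+$ and $Q^+$ with $[-1,1]^{d-5}$, coned at $(o,0)$. These CPFs are equivalent.

Every edge of $P^+$ or $Q^+$ lies in a triangle of its graph, whereas no edge of a product in a cube direction does. A combinatorial isomorphism of the products would therefore map a face $P^+\times\{u\}$ onto a face $Q^+\times\{u'\}$. Step 4 excludes this. ∎

## 5. Proof of Theorem 3

### Part (a)

The linear map $\mathcal S\to\mathbb R^{n\times d}$, $M\mapsto Mp^x$, depends polynomially on $x$. It has maximal rank outside a proper algebraic subset. On that open set its kernels form a smooth vector bundle. So every stress extends locally to a smooth family of stresses, and Lemma 5 applies. ∎

### Part (b)

First let the surface be a sphere, and orient it. Translate so that $x=0$, and let $M$ be a stress. We extend $M$ to nearby cone points by Maxwell's classical lifting construction [M].

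Each face plane has an equation $\langle\nu_F,\cdot\rangle=1$. For each edge $ij$ we have $p_i\times p_j\ne0$, because the line through $p_i,p_j$ lies in a face plane and so misses $0$.

The vectors $M_{ij}\,p_i\times p_j$ are antisymmetric in $i,j$. Their sum over $j$ is $p_i\times\sum_jM_{ij}p_j=0$. So they form a 1-cocycle on the dual cell complex. Since $H^1(S^2;\mathbb R)=0$, there are vectors $g_F\in\mathbb R^3$ with
$$g_F-g_{F'}=M_{ij}\,p_i\times p_j, \tag{6}$$
where $F$ and $F'$ are the faces to the left and right of the oriented edge $ij$.

For $z$ near $0$ put
$$g_F(z)=g_F+\frac{\langle g_F,z\rangle}{1-\langle\nu_F,z\rangle}\,\nu_F .$$
Then $\langle g_F(z),p_i-z\rangle=\langle g_F,p_i\rangle$ for each vertex $i$ of $F$. By (6), the difference $g_F(z)-g_{F'}(z)$ is orthogonal to both $p_i-z$ and $p_j-z$. Hence there are unique smooth functions $M_{ij}(z)=M_{ji}(z)$ with
$$g_F(z)-g_{F'}(z)=M_{ij}(z)\,(p_i-z)\times(p_j-z).$$

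Sum this over the edges at $i$. The left side telescopes, so
$$(p_i-z)\times\sum_{j:\,ij\in E}M_{ij}(z)(p_j-z)=0 .$$
There is therefore a unique smooth choice of diagonal entries with $M(z)p^z=0$. By uniqueness $M(0)=M$, and Lemma 5 gives (SF).

For a projective plane, pull back the cell decomposition, the positions, the stress and the motion to the double cover. This is a polyhedral sphere with the same face planes. Its sum in (SF) is twice the original sum, which therefore vanishes. ∎

### Parts (c) and (d)

One construction gives both. Let $d\ge3$, identify $\mathbb R^d=\mathbb C\times\mathbb R^{d-2}$, and put $\zeta=e^{2\pi\mathrm i/3}$. Let $w_1,\dots,w_{d-1}$ be the vertices of a full-dimensional simplex in $\mathbb R^{d-2}$ with centroid $0$. For $k\in\mathbb Z/3$ define
$$p_{0,k}=(2\zeta^k,0),\qquad p_{\ell,k}=(\zeta^k,w_\ell)\quad(1\le\ell\le d-1).$$

**Lemma 6.** Cone at $0$ any framework on these points, possibly with further vertices, such that:

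(A) the vertices $(0,0),(1,0),\dots,(d-1,0)$ are pairwise adjacent;

(B) every neighbour of $(0,k)$ has the form $(0,k')$ or $(\ell,k)$.

Then (SF) fails.

*Proof.* Let $\lambda\in\mathbb R^V$ have entry $-(d-1)/2$ at $(0,0)$, entry $1$ at $(\ell,0)$ for each $\ell\ge1$, and entry $0$ elsewhere. Then $\lambda^\top p=0$. By (A), $M=\lambda\lambda^\top$ lies in $\mathcal S$, so it is a stress.

Put $v_{0,k}=(\mathrm i\zeta^k,0)$, and let all other velocities be zero. This is an infinitesimal rotation of the triangle $\{p_{0,k}\}$. Also $v_{0,k}$ is orthogonal to $p_{\ell,k}$ for all $\ell\geq0$. By (B), $v$ satisfies (2). Finally,
$$\mathbf 1^\top Mv=(\mathbf 1^\top\lambda)(\lambda^\top v)=-\tfrac14(d-1)^2\,v_{0,0}^\top\ne0 .\qquad∎$$

*Proof of (d).* Let $d\ge4$, and let $P$ be the convex hull of the $3d$ points. It contains $\operatorname{conv}\{\zeta^k\}\times\operatorname{conv}\{w_\ell\}$, so $0$ is interior.

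Consider the functional $(u,w)\mapsto\mu\operatorname{Re}u+\langle\eta,w\rangle$ with $\mu>0$. All its maximizers among the $3d$ points have $k=0$.

* Choose $\eta$ exposing $w_\ell$ in the simplex, and take $\mu=\langle\eta,w_\ell\rangle>0$. The maximizers are exactly $(0,0)$ and $(\ell,0)$.
* Since $d\ge4$, each edge $w_\ell w_{\ell'}$ is a proper face of the simplex. Choose $\eta$ exposing it, and take $0<\mu<\langle\eta,w_\ell\rangle$. The maximizers are exactly $(\ell,0)$ and $(\ell',0)$.

This proves (A). By rotational symmetry, it also shows that all $3d$ points are vertices.

For an arbitrary linear functional, the maximizing values of $k$ are the same for every $\ell$. So the vertex set of each face is a product of a set of $\ell$'s and a set of $k$'s. For edges this gives (B), and Lemma 6 applies. ∎

*Proof of (c).* Take $d=3$, $w_1=1$ and $w_2=-1$. The six planar trapezoids
$$(0,k),\ (0,k+1),\ (\ell,k+1),\ (\ell,k)\qquad(\ell=1,2)$$
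form an annulus. For $\varepsilon=\pm1$, close it up with the six triangles
$$\{(1,k),(1,k+1),(2,\varepsilon k)\},\qquad\{(1,k+1),(2,\varepsilon k),(2,\varepsilon(k+1))\}.$$
This gives an embedded torus for $\varepsilon=1$ and a Klein bottle for $\varepsilon=-1$. Conditions (A) and (B) hold in both cases.

No face plane contains $0$. The trapezoid planes meet the vertical axis only at heights $\pm2$. Each triangle has a horizontal side. Projecting along that side sends its plane, in suitable linear coordinates, to the line through $(\tfrac12,1)$ and one of $(\tfrac12,-1)$, $(-1,-1)$. Neither line contains the origin.

Every remaining closed connected surface, other than the sphere and the projective plane, is a connected sum of a torus or Klein bottle with another closed surface. Form this sum along one of the six triangles, using a simplicial triangulation of the other summand. Place its new vertices in general position, so that the new face planes also miss $0$. Conditions (A) and (B) are unaffected, and Lemma 6 applies. ∎

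## 6. A remaining question

Winter's conjecture holds for $d\le3$ by [W1] and fails for $d\ge5$ by Theorem 2. For 4-polytopes, Theorem 1 proves it for almost every interior point. We do not know whether exceptional points occur in dimension four.

## References

[C] R. Connelly, *Generic global rigidity*, Discrete Comput. Geom. 33 (2005), 549–563.

[CGTW] R. Connelly, S. J. Gortler, L. Theran, M. Winter, *The stress-flex conjecture*, arXiv:2404.15590.

[CW] R. Connelly, W. Whiteley, *Second-order rigidity and prestress stability for tensegrity frameworks*, SIAM J. Discrete Math. 9 (1996), 453–491.

[D] L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press, 1998.

[I] I. Izmestiev, *The Colin de Verdière number and graphs of polytopes*, Israel J. Math. 178 (2010), 427–444.

[M] J. C. Maxwell, *On reciprocal figures and diagrams of forces*, Philos. Mag. 27 (1864), 250–261.

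[PPW] E. Pachyli, R. Prosanov, M. Winter, *Second-order rigidity of coned polytope frameworks and the stress-flex conjecture from a vector-valued Schläfli formula*, arXiv:2607.14878.

[W1] M. Winter, *Rigidity, tensegrity, and reconstruction of polytopes under metric constraints*, Int. Math. Res. Not. 2024, no. 9, 7721–7747.

[W2] M. Winter, *A short polyhedral proof of the infinitesimal Stoker conjecture*, arXiv:2609.14645.

[Z] G. M. Ziegler, *Lectures on Polytopes*, Springer, 1995.
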